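\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Cross representations with spectrum conditions:\\
an elementary reduction to one parameter}
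\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Grundling and Neeb on possibly
discontinuous Lie group actions on $C^*$-algebras. It states that a covariant
representation with a spectrum condition is a cross representation exactly
when its restriction to one, or equivalently every, one-parameter subgroup
generated by an interior point of the associated cone is cross. The earlier
proofs depend on holomorphic extension to Olshanski semigroups, or on
Zellner's Smooth Vector Theorem and the theory of smoothing operators. We
replace these tools by the inequality $|e^{is}-1|^2\leq 2|s|$ and the Spectral
Theorem. The group need not be connected.
\end{abstract}

\tableofcontents

\section{Introduction}

Many group actions $\alpha\colon G\to\Aut(\cA)$ on the $C^*$-algebras of
quantum physics fail to be strongly continuous, and then the crossed product
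$\cA\rtimes_\alpha G$ is not defined. Grundling and Neeb introduced a
substitute, the {\it crossed product host}, and determined the covariant
representations $(\pi,U)$ which generate one (\cite[Thm.~5.1]{GrN14}). These
are the {\it cross representations} (Definition~\ref{def:cross}).

In \cite{GrN20} they took $G$ to be a Lie group and imposed a spectrum
condition, which forces the generators $H_X$ of the groups
$U_{\exp tX}=e^{itH_X}$ to be bounded below for $X$ in an open cone of the Lie
algebra. Their central result \cite[Thm.~7.4]{GrN20} is that any one of these
one-parameter groups decides whether $(\pi,U)$ is cross. For the translations
of Minkowski space with the usual spectrum condition, for instance, only the
time evolution has to be examined.

We know of two proofs, both in \cite{GrN20}. Each first shows that the
resolvent of $H_X$ lies in $U(C^*(G))$. In \cite[Prop.~6.24]{GrN20} this is
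derived from the structure of invariant cones, the holomorphic extension of
$U$ to a complex Olshanski semigroup, and the description of the $C^*$-algebra
of that semigroup as a quotient of $C^*(G)$ (cf.~\cite{Ne99}). In
\cite[Rem.~6.26]{GrN20} it is derived from two of the main theorems of Neeb,
Salmasian and Zellner \cite{NSZ17}. One is the characterization of smoothing
operators. The other is Zellner's Smooth Vector Theorem, which asserts that $U$
and $H_X$ have the same smooth vectors, and which rests on a variant of
Nelson's Commutator Theorem.

These methods show that certain maps $g\mapsto U_gT$ into the bounded operators
are analytic or smooth. The cross property only involves their norm
continuity, and this can be proved directly. If $H_Y$ and $H_{X-Y}$ are both
bounded below, then a vector with bounded mean energy for $H_X$ has bounded
mean energy for $H_Y$, so $e^{itH_Y}$ moves it by at most a constant times
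$|t|^{1/2}$. All $Y$ near $X/2$ have this property, hence it holds for a basis
of the Lie algebra, and this controls a neighborhood of the identity in~$G$.

The ingredients have appeared before. The description of $U(C^*(G))\cB(\cH)$ by
norm continuity is standard and is used in \cite[Lemma~A.1]{GrN14} and
\cite{GrN20}. Comparing the other generators with $H_X$ as quadratic forms is
also the idea behind the use of the Commutator Theorem in
\cite[Sect.~3]{NSZ17}. Bounds of order $|t|^{1/2}$ in terms of the mean energy
are familiar from quantum speed limits; see Becker and Datta
\cite[Prop.~3.1]{BD20}, as well as \cite{BDLR21} for form bounded generators
and \cite{LGHB24} for related Lie group estimates using Nelson's Laplacian.
Our contribution is the observation that the form comparison and the
$|t|^{1/2}$ bound already suffice for the theorem.

We fix notation and state the textbook facts which we use in
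Section~\ref{sec:basic}. The whole proof is in Section~\ref{sec:proof}, ending
with Theorem~\ref{thm:main}. It does not use any result of
\cite{GrN14, GrN20, Ne99, NSZ17}. Section~\ref{sec:ex} is not needed for the
theorem. There we recover the statement on resolvents as a corollary, and show
that boundary points of the cone cannot be admitted.

\section{Basic concepts and notation}
\label{sec:basic}

Unitary representations are always strong operator continuous. If $(V,\cH)$ is
a unitary representation of a locally compact group $K$ with left Haar measure
$dk$, we put $V(f):=\int_K f(k)V_k\,dk$ for $f\in L^1(K)$. Then $V(C^*(K))$ is
the norm closure of $V(C_c(K))$. For $K=\R$ and $V_t=e^{itH}$, it equals
$\{h(H)\mid h\in C_0(\R)\}$. We define
\[ \cR(V):=V(C^*(K))\,\cB(\cH). \]
By the Cohen--Hewitt Factorization Theorem, the products of elements of a
$C^*$-algebra with elements of a left Banach module form a closed subspace
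(\cite[Thm.~II.5.3.7]{Bla06}). Thus $\cR(V)$ is the closed right ideal of
$\cB(\cH)$ generated by $V(C^*(K))$.

\begin{defn}\label{def:cross}
(a) A {\it $C^*$-action} $(\cA,K,\alpha)$ is given by a $C^*$-algebra $\cA$ and
a homomorphism $\alpha\colon K\to\Aut(\cA)$, with no continuity requirement. A
{\it covariant representation} $(\pi,V)$ consists of a non-degenerate
representation of $\cA$ and a unitary representation of $K$ on the same space
$\cH$, such that $V_k\pi(A)V_k^*=\pi(\alpha_k(A))$ for $k\in K$, $A\in\cA$.

(b) Let $\cL$ be a quotient of $C^*(K)$ such that $V$ factors to a
representation $V_\cL$ of $\cL$. Then $(\pi,V)$ is {\it cross with respect to
$\cL$} if $\pi(\cA)V_\cL(\cL)\subseteq V_\cL(\cL)\cB(\cH)$.
\end{defn}

Since $V_\cL(\cL)=V(C^*(K))$, the choice of $\cL$ is immaterial. Multiplying on
the right by $\cB(\cH)$, we see that for every such $\cL$
\begin{equation}\label{eq:cross}
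(\pi,V)\ \mbox{is cross}\qquad\Longleftrightarrow\qquad
\pi(\cA)\,\cR(V)\subseteq\cR(V).
\end{equation}

From now on $G$ is a finite dimensional Lie group with Lie algebra $\g$, and
$(U,\cH)$ is a unitary representation of $G$. For $X\in\g$ we write
\[ U^X_t:=U_{\exp tX}=e^{itH_X}, \]
where $H_X$ is selfadjoint with domain $\cD(H_X)$. Let $\cH^\infty$ be the
space of vectors $v$ for which $g\mapsto U_gv$ is smooth.

\begin{rem}\label{rem:smooth}
We need two elementary properties of $\cH^\infty$.

(a) For $v\in\cH^\infty$ the map $X\mapsto H_Xv$ is linear, because
$X\mapsto iH_Xv$ is the differential of the orbit map of $v$ at the identity.

(b) The space $\cH^\infty$ is a core for every $H_X$. Indeed, it is
$U$-invariant, and it is dense as it contains $U(C_c^\infty(G))\cH$. A dense
invariant subspace of differentiable vectors for a unitary one-parameter group
is a core for the generator (\cite[Thm.~VIII.10]{RS80}).
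\end{rem}

\begin{defn}\label{def:spec}
Let $C\subseteq\g^*$ be closed, convex and $\Ad^*(G)$-invariant. We call $U$
{\it $C$-spectral} if, for each unit vector $v\in\cH^\infty$, the functional
$X\mapsto\la H_Xv,v\ra$ belongs to $C$. The quotient of $C^*(G)$ by the
intersection of the kernels of all $C$-spectral representations is denoted
$C^*(G)_C$. We write $B(C)^\circ$ for the interior of the convex cone
\[ B(C):=\{X\in\g\mid \inf\la C,X\ra>-\infty\}. \]
\end{defn}

If $U$ is $C$-spectral and $Y\in B(C)$, then $H_Y$ is bounded below on the core
$\cH^\infty$, hence on all of $\cD(H_Y)$.

\section{Cross representations with a spectral condition}
\label{sec:proof}

In view of \eqref{eq:cross}, our task is to compare the right ideals $\cR(U)$
and $\cR(U^X)$.

\subsection{Norm continuity---Review}

The first lemma is well known (cf.~\cite[Lemma~A.1]{GrN14}). We include its
proof.

\begin{lem}\label{lem:cont}
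For a unitary representation $(V,\cH)$ of a locally compact group $K$,
\[ \cR(V)=\Big\{T\in\cB(\cH)\;\Big|\;\lim_{k\to\1}\|(V_k-\1)T\|=0\Big\}. \]
\end{lem}

\begin{proof}
The right hand side is a closed right ideal. It contains $V(f)$ for
$f\in C_c(K)$, as $\|(V_k-\1)V(f)\|\leq\|f(k^{-1}\,\cdot)-f\|_1\to0$. Hence it
contains $\cR(V)$. Conversely, let $T$ belong to the right hand side. If
$0\leq f\in C_c(K)$ has integral one, then
\begin{equation}\label{eq:approx}
\|V(f)T-T\|\leq\sup\{\|(V_k-\1)T\|\mid k\in\operatorname{supp}f\}.
\end{equation}
Letting the support of $f$ shrink to $\1$, we find that $T$ is a norm limit of
elements $V(f)T$ of the closed space $\cR(V)$.
\end{proof}

\subsection{An energy estimate}

The next lemma takes the place of Olshanski semigroups and smoothing operators.

\begin{lem}\label{lem:energy}
Let $X,Y\in\g$ and $c\geq0$ be such that $H_Y\geq-c\1$ and $H_{X-Y}\geq-c\1$.
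Then
\begin{equation}\label{eq:energy}
\|(U^Y_t-\1)v\|^2\leq 2|t|\,\la(H_X+3c\1)v,v\ra
\quad\mbox{ for }\quad t\in\R,\ v\in\cD(H_X).
\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{eq:energy} are continuous in $v$ for the graph norm of
$H_X$, so by Remark~\ref{rem:smooth}(b) we may assume $v\in\cH^\infty$. From
$|e^{is}-1|\leq\min(2,|s|)$ we get
\[ |e^{it\lambda}-1|^2\leq2|t|\,|\lambda|\leq2|t|(\lambda+2c)
\quad\mbox{ for }\quad\lambda\geq-c. \]
The Spectral Theorem for $H_Y$ turns this into
$\|(U^Y_t-\1)v\|^2\leq2|t|\,\la(H_Y+2c\1)v,v\ra$. Finally, by
Remark~\ref{rem:smooth}(a),
\[ \la H_Yv,v\ra=\la H_Xv,v\ra-\la H_{X-Y}v,v\ra\leq\la(H_X+c\1)v,v\ra.
\qedhere \]
\end{proof}

\subsection{Reduction to the one-parameter case}

\begin{prop}\label{prop:ideal}
If $U$ is $C$-spectral and $X\in B(C)^\circ$, then $\cR(U)=\cR(U^X)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:cont} gives $\cR(U)\subseteq\cR(U^X)$. The closed right ideal
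$\cR(U^X)$ is generated by the operators $T=h(H_X)$ with $h\in C_c(\R)$, so it
remains to show that each such $T$ lies in $\cR(U)$. Note that
$T\cH\subseteq\cD(H_X)$ and that $H_XT$ is bounded.

The open set $B(C)^\circ\cap(X-B(C)^\circ)$ contains $X/2$, hence it contains a
basis $Y_1,\ldots,Y_n$ of $\g$. Choose $c\geq0$ such that all $H_{Y_j}$ and
$H_{X-Y_j}$ are bounded below by $-c$. Applying Lemma~\ref{lem:energy} to the
vectors $v=Tw$ with $\|w\|\leq1$, we obtain
\[ \|(U^{Y_j}_t-\1)T\|\leq M|t|^{1/2},\quad\mbox{ where }\quad
M:=\big(2\,\|(H_X+3c\1)T\|\,\|T\|\big)^{1/2}. \]
By unitarity, $\|(U_{gg'}-\1)T\|\leq\|(U_g-\1)T\|+\|(U_{g'}-\1)T\|$ for
$g,g'\in G$, and therefore
\[ \|(U_g-\1)T\|\leq M\sum_{j=1}^n|t_j|^{1/2}
\quad\mbox{ for }\quad g=\exp(t_1Y_1)\cdots\exp(t_nY_n). \]
By the Inverse Function Theorem, $(t_1,\ldots,t_n)$ are local coordinates of
$G$ centered at $\1$. Thus $\|(U_g-\1)T\|\to0$ as $g\to\1$, and $T\in\cR(U)$ by
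Lemma~\ref{lem:cont}.
\end{proof}

We now obtain \cite[Thm.~7.4]{GrN20}, which is stated there for connected $G$.

\begin{thm}\label{thm:main} {\rm(Grundling--Neeb)}
Let $(\cA,G,\alpha)$ be a $C^*$-action of a finite dimensional Lie group, and
let $C\subseteq\g^*$ be closed, convex and invariant with
$B(C)^\circ\neq\emptyset$. For $X\in\g$, denote by $\alpha_X$ the action
$t\mapsto\alpha_{\exp tX}$ of $\R$. If $(\pi,U)$ is a covariant representation
and $U$ is $C$-spectral, then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\pi,U^X)$ is a cross representation of $(\cA,\R,\alpha_X)$ with
respect to $C^*(\R)$ for all $X\in B(C)^\circ$.
\item[\rm(ii)] The same holds for at least one $X\in B(C)^\circ$.
\item[\rm(iii)] $(\pi,U)$ is cross with respect to $C^*(G)_C$ or, what amounts
to the same, with respect to $C^*(G)$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:cross}, both versions of (iii) mean that
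$\pi(\cA)\cR(U)\subseteq\cR(U)$, and $(\pi,U^X)$ is cross if and only if
$\pi(\cA)\cR(U^X)\subseteq\cR(U^X)$. By Proposition~\ref{prop:ideal}, these are
the same condition for each $X$ in the non-empty set $B(C)^\circ$.
\end{proof}

\section{Consequences and an example}
\label{sec:ex}

The inclusions of group algebras on which the earlier proofs were based now
follow easily.

\begin{cor}\label{cor:sub}
Let $U$ be $C$-spectral, and let $\iota\colon K\to G$ be a morphism of finite
dimensional Lie groups whose differential has some $X\in B(C)^\circ$ in its
range. Then the following hold for $V:=U\circ\iota$:
\begin{itemize}
\item[\rm(i)] A covariant representation $(\pi,U)$ is cross if and only if
$(\pi,V)$ is cross.
\item[\rm(ii)] $V(C^*(K))\subseteq U(C^*(G))$. In particular,
$(\1-iH_X)^{-1}\in U(C^*(G))$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Lemma~\ref{lem:cont} shows that $\cR(U)\subseteq\cR(V)\subseteq\cR(U^X)$.
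By Proposition~\ref{prop:ideal} the three ideals coincide, and we apply
\eqref{eq:cross}.

(ii) Let $T=V(h)$ with $h\in C_c(K)$. As $T\in\cR(V)=\cR(U)$, it is by
\eqref{eq:approx} a norm limit of operators
\[ U(f)T=\int_K h(k)\,U(f)U_{\iota(k)}\,dk,\qquad f\in C_c(G). \]
Since right translations act continuously on $L^1(G)$, the integrand is a norm
continuous function with values in $U(C^*(G))$. Hence $T\in U(C^*(G))$. For the
last claim take $K=\R$ and $\iota(t)=\exp tX$.
\end{proof}

Part (i) contains the restriction theorem \cite[Thm.~7.7]{GrN20} together with
its converse. Part (ii) gives the inclusions in
\cite[Prop.~6.24, Cor.~6.25]{GrN20}; the approximation step in its proof is
that of \cite[Subsect.~5.2]{GrN20}.

\begin{ex}
In Theorem~\ref{thm:main} we cannot replace $B(C)^\circ$ by $B(C)$. Let $\cH$
have the orthonormal basis $(e_{m,n})_{m,n\in\N_0}$, and let $G=\R^2$ act by
$U_{(s,t)}e_{m,n}:=e^{i(sm+tn)}e_{m,n}$. This representation is $C$-spectral
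for $C=[0,\infty)^2$, and $B(C)=[0,\infty)^2$. Take $\cA=\cB(\cH)$,
$\alpha=\Ad U$ and $\pi={\rm id}$. Then $U(C^*(G))$ is the algebra of compact
diagonal operators. Thus $\cR(U)$ is the two-sided ideal of compact operators,
and $(\pi,U)$ is cross.

Now consider the boundary point $X=(1,0)$. The projection $P$ onto the closed
span of the vectors $e_{0,n}$ satisfies $U^X_tP=P$, so $P\in\cR(U^X)$. For the
unitary $F$ given by $Fe_{m,n}:=e_{n,m}$, we have
\[ \|(U^X_t-\1)FP\|=\sup_{n\in\N_0}|e^{itn}-1|, \]
which does not tend to zero with $t$. Hence $FP\notin\cR(U^X)$, and
$(\pi,U^X)$ is not cross.
\end{ex}

\section{Conclusions and Discussion}

Theorem~\ref{thm:main} comes down to the identity $\cR(U)=\cR(U^X)$, which
concerns the unitary representation alone. The spectrum condition entered only
through the fact that $H_Y$ is bounded below for each $Y$ near $X$. We end with
two comments on the scope of the method.
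\begin{itemize}
\item It yields continuity only. The holomorphic extension theorem and the
Smooth Vector Theorem give much finer information on $U$, and we do not
reprove them.
\item Lemma~\ref{lem:energy} uses only Remark~\ref{rem:smooth}, so it also
holds for infinite dimensional Lie groups with an exponential function,
provided $\cH^\infty$ is dense. For $X,X'\in B(C)^\circ$ we can apply it to
$Y=\varepsilon X'$ with small $\varepsilon>0$ to get
$\cR(U^X)\subseteq\cR(U^{X'})$, and equality follows by symmetry. Thus (i) and
(ii) in Theorem~\ref{thm:main} remain equivalent for these groups, although
$C^*(G)$ is no longer defined.
\end{itemize}

\end{document}
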